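\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Ar}{\mathsf{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\hg}{\hat g}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Stress-Energy in LCFT on hyperbolic surfaces]{Stress-Energy in Liouville Conformal Field Theory on Arbitrary Hyperbolic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

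\begin{abstract}
Oikarinen proved that the correlation functions of Liouville Conformal Field Theory on a compact Riemann surface are smooth in the background metric and satisfy the conformal Ward identities. We remove the compactness assumption. On every complete hyperbolic surface, of any area and any topological type, we construct the correlation functions as an infinite volume limit of the path integral. We find the exact range of real weights for which they exist, and we prove smoothness and the Ward identities.

We also bound the correlation functions of the Stress--Energy tensor with constants that do not depend on the surface. For compact surfaces these bounds are uniform in the moduli and in the genus. On the hyperbolic plane we obtain the Ward identity with mirror charges, and we show that the theory is the limit of the compact ones as the injectivity radius grows.
\end{abstract}

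\maketitle
\tableofcontents

\section{Introduction and Main Result}

\noindent In a two-dimensional conformal field theory, the response to a change of the background metric is described by the Stress--Energy tensor (SE-tensor). Belavin, Polyakov and Zamolodchikov \cite{BPZ} argued that its correlation functions are meromorphic, with poles dictated by the conformal Ward identities. This is a local statement. It should not matter whether the surface is compact, or how complicated it is far from the points involved. The purpose of this article is to prove this for Liouville Conformal Field Theory (LCFT).

\subsection{Conformal symmetry and the SE-tensor}
Let $\V=\prod_{j=1}^N V_{\alpha_j}(x_j)$ be a product of primary fields at distinct points. Conformal symmetry consists of diffeomorphism covariance and the Weyl anomaly,
\begin{align}
\langle \V\rangle_{\psi^*g}&=\Big\langle\prod_j V_{\alpha_j}(\psi(x_j))\Big\rangle_g,\label{diffeo}\\
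\langle \V\rangle_{e^\omega g}&=\exp\Big(\frac{c}{96\pi}\int(|d\omega|_g^2+2K_g\omega)\,dv_g-\sum_j\Delta_{\alpha_j}\omega(x_j)\Big)\langle \V\rangle_g ,\label{weyl}
\end{align}
where $K_g$ is the scalar curvature. The SE-tensor is defined by
\begin{equation}\label{Tdef}
\Big\langle\prod_{k=1}^nT_{a_kb_k}(z_k)\,\V\Big\rangle_g=(4\pi)^n\prod_{k=1}^n\frac{\delta}{\delta g^{a_kb_k}(z_k)}\langle\V\rangle_g .
\end{equation}
The action of LCFT is $\frac1{4\pi}\int(|d\varphi|_g^2+QK_g\varphi+4\pi\mu e^{\gamma\varphi})dv_g$, and $V_\alpha=e^{\alpha\varphi}$. Throughout the article $\gamma\in(0,2)$ and $\mu>0$ are fixed, and
\[
Q=\tfrac2\gamma+\tfrac\gamma2,\qquad c=1+6Q^2,\qquad \Delta_\alpha=\tfrac\alpha2\big(Q-\tfrac\alpha2\big).
\]

\subsection{Classical Liouville theory on open surfaces}
Solutions of the classical Liouville equation are conformal metrics of constant negative curvature. On an open surface there are many of them, and two inequalities single out one. Every solution is bounded above, whatever its boundary values, by the results of Ahlfors and of Keller and Osserman \cite{Ahl,Oss}. Every complete solution is bounded below, by Yau's Schwarz lemma \cite{Yau}. Our proof rests on analogues of these two inequalities for the mean of the random Liouville field.

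\subsection{Path integrals and Liouville Conformal Field Theory}
The path integral was constructed on the sphere in \cite{DKRV} and on compact hyperbolic surfaces in \cite{GRV}. Kupiainen and Oikarinen \cite{KO} obtained the Ward identities on the sphere by varying the metric. The closest work to ours is that of Oikarinen \cite{Oik}, who treated compact surfaces of genus at least two. His differentiation formula integrates the Liouville potential over the whole surface, so the resulting estimates depend on the surface.

Segal's axioms \cite{GKRV} and the semigroup of annuli \cite{BGKR} have since led to a second proof of smoothness in the insertion points \cite{WX}, and to Ward identities for conformal blocks on Teichm\"uller space \cite{BGKRX}. These works, like the boundary theory of \cite{GRW}, concern compact surfaces with or without boundary. Finitely many cusps on the sphere were treated in \cite{DKRV2}, as insertions of weight $Q$.

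In infinite area the basic example is the hyperbolic plane, studied in the physics literature by A.~and Al.~Zamolodchikov \cite{ZZ}. An exponential interaction without the curvature term was considered there in \cite{GT}. We know of no earlier construction of LCFT on a general hyperbolic surface, and of no earlier bounds for its SE-tensor that are uniform in the genus. The use of correlation inequalities to control infinite volume limits comes from constructive field theory; see \cite{GRS} and, for the massive exponential interaction in the plane, \cite{AH,Zeg}.

\subsection{Main result}
Let $\Sigma$ be a connected oriented surface without boundary, and let $\hg$ be a complete metric with $K_{\hg}=-2$. Its area is denoted by $\Ar\in(0,\infty]$. A smooth metric $g$ is \emph{admissible} if $g=\hg$ outside a compact set. A \emph{regular domain} is a connected, relatively compact open set $U$ with smooth boundary whose complement has no compact component. Regular domains exhaust $\Sigma$. If $\Sigma$ is compact, then every metric is admissible and $U=\Sigma$.

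Let $\langle\cdot\rangle_{U,g}$ be the path integral on $U$ with zero boundary values, recalled in Section \ref{s:lcft}. We set
\begin{equation}\label{limit}
\langle\V\rangle_g:=\lim_{U\uparrow\Sigma}\frac{\langle\V\rangle_{U,g}}{\langle1\rangle_{U,\hg}} ,
\end{equation}
where the limit is taken along all exhaustions by regular domains. For compact $\Sigma$ this is the usual correlation function divided by a constant. The Seiberg bounds take the form
\begin{equation}\label{seiberg}
\alpha_j<Q\quad\text{for all }j,\qquad\qquad \sum_j\alpha_j+\frac{Q}{2\pi}\Ar>0 .
\end{equation}
For compact $\Sigma$ the second bound is the usual $\sum_j\alpha_j>Q\chi(\Sigma)$. In infinite area it always holds.

Write $\hg=e^\sigma|dz|^2$. For a small, smooth, compactly supported Beltrami differential $f$, let $g_f=e^\sigma|dz+f\,d\bar z|^2$. The component $T_{zz}$ of \eqref{Tdef}, integrated against $f_1,\dots,f_n$, is
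\[
\Big\langle\prod_kT(f_k)\V\Big\rangle:=(-\pi)^n\partial_{\eps_1}\cdots\partial_{\eps_n}\big|_{0}\langle\V\rangle_{g_f},\qquad f=\sum_k\eps_kf_k,
\]
where $\partial_{\eps_k}$ are Wirtinger derivatives. For a vector field $v\,\partial_z$ put $\nabla v=\partial v+v\partial\sigma$ and $\nabla^3v=(\partial-\partial\sigma)\partial\nabla v$. The conformal Ward identity is
\begin{align}\label{ward}
-\frac1\pi\Big\langle T(\bar\partial v)\prod_kT(f_k)\V\Big\rangle
&=\sum_j\big(\Delta_{\alpha_j}\nabla v(x_j)+v(x_j)\partial_{x_j}\big)\Big\langle\prod_kT(f_k)\V\Big\rangle\\
&\quad+\sum_k\Big\langle T(f_k\partial v-v\partial f_k)\prod_{l\ne k}T(f_l)\V\Big\rangle\nonumber\\
&\quad+\frac c{12}\sum_k\int f_k\nabla^3v\,d^2z\;\Big\langle\prod_{l\ne k}T(f_l)\V\Big\rangle .\nonumber
\end{align}

\begin{theorem}\label{main}
Let $(\Sigma,\hg)$ be any complete hyperbolic surface, let $g$ be admissible, let $x_1,\dots,x_N$ be distinct and let $\alpha_1,\dots,\alpha_N\in\R$. The limit \eqref{limit} exists in $(0,\infty)$ if and only if \eqref{seiberg} holds. In that case:
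\begin{enumerate}
\item The function $(t,x)\mapsto\langle\V\rangle_{g_t}$ is smooth for every smooth finite-dimensional family of metrics $g_t$ that equal $\hg$ outside a fixed compact set.
\item The derivatives \eqref{Tdef} exist as distributions on $\Sigma^n$. They are smooth in $(z,x)$ where all the points are distinct.
\item The identity \eqref{ward} holds for all smooth compactly supported $v,f_1,\dots,f_n$. Their supports may meet each other and may contain the $x_j$.
\end{enumerate}
\end{theorem}

On a compact surface every Beltrami differential is the sum of some $\bar\partial v$ and a harmonic one. For disjoint supports, \eqref{ward} then gives the identity of \cite{Oik}, the harmonic part being its modular term. Thus Theorem \ref{main} contains the main theorem of \cite{Oik}.

The Ward identity fixes the poles of the SE-tensor, but leaves a holomorphic quadratic differential undetermined. The next result controls this part too.

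\begin{theorem}\label{uniform}
Assume \eqref{seiberg} and let $z_1,\dots,z_n,x_1,\dots,x_N$ be distinct. Let $r_k$ be the minimum of $1$, the injectivity radius at $z_k$, and the distances from $z_k$ to the other points. Then
\[
\Big|\Big\langle\prod_{k=1}^nT_{zz}(z_k)\V\Big\rangle_{\hg}\Big|_{\hg}\le C\,\langle\V\rangle_{\hg}\prod_{k=1}^nr_k^{-2},
\]
where $C$ depends only on $\gamma,\mu,n$ and $\sum_j|\alpha_j|$, and not on $\Sigma$.
\end{theorem}

Here $|\cdot|_{\hg}$ is the pointwise norm of a tensor. For $n=1$ and $N=0$ this is a quantum counterpart of Nehari's bound for the Schwarzian derivative.

\begin{corollary}\label{plane}
Let $\Sigma$ be the upper half-plane $\HH$ and let $\alpha_j<Q$ for all $j$.
\begin{enumerate}
\item $\langle\V\rangle_{\hg}$ is invariant under $\mathrm{PSL}_2(\R)$. With $P=\prod_j(\operatorname{Im}x_j)^{-2\Delta_{\alpha_j}}$,
\[
P\langle T_{zz}(z)\V\rangle_{\hg}=\sum_j\Big(\frac{\Delta_{\alpha_j}}{(z-x_j)^2}+\frac{\partial_{x_j}}{z-x_j}+\frac{\Delta_{\alpha_j}}{(z-\bar x_j)^2}+\frac{\partial_{\bar x_j}}{z-\bar x_j}\Big)\big(P\langle\V\rangle_{\hg}\big).
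\]
\item Let $\Sigma_l$ be compact hyperbolic surfaces containing isometric copies of balls that exhaust $\HH$. For every admissible metric on $\HH$, transplanted to $\Sigma_l$, the functions \eqref{limit} of $\Sigma_l$ converge to those of $\HH$, together with all their derivatives in the metric and the points.
\end{enumerate}
\end{corollary}

We do not prove the explicit formula for the one-point function proposed in \cite{ZZ}.

Sections \ref{s:geo} and \ref{s:lcft} collect the geometric and probabilistic tools. The two bounds for the mean field are proved in Section \ref{s:bounds} and lead to the infinite volume measure in Section \ref{s:limit}. The metric is varied in Section \ref{s:var}, and Section \ref{s:ward} treats the SE-tensor.

\section{Geometric background}\label{s:geo}

Constants may depend on an admissible metric $g$ and on a source $J\in C_c^\infty(\Sigma)$. They are uniform when these vary in $C^\infty$-compact sets with fixed supports, and they never depend on $U$. A constant is \emph{universal} if it depends only on $\gamma$ and $\mu$. We write $D_r=\{|z|<r\}$.

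\subsection{Thick and thin parts}
By the collar lemma \cite{Bus}, the cusps and the sufficiently short closed geodesics of $\hg$ have disjoint cylindrical neighbourhoods on which
\[
\hg=y^{-2}(dt^2+d\theta^2),\qquad\theta\in\R/2\pi\mathbb Z .
\]
Here $y=t$ for a cusp, $y=a^{-1}\sin(at)$ for a geodesic of length $2\pi a$, and $t$ runs over an interval on which $y>10$, with $y=10$ at its finite endpoints. These cylinders form the \emph{thin part}. On the rest of $\Sigma$, the \emph{thick part}, we put $y=10$. Then $1/y$ is comparable to $\min(1,\inj)$.

For an admissible $g$, each point $p$ is the centre of a relatively compact conformal chart onto $D_4$ in which $g=e^\sigma|dz|^2$, the function $\sigma+2\log y(p)$ is bounded in every $C^k$, and $y-y(p)$ is bounded. We call it the \emph{standard chart}. The bounds are uniform in $p$, and universal if $g=\hg$.

Let $f_p$ be the average of a function $f$ over $\partial D_1$ in this chart. A point $p$ of the thin part is at $t$-distance at most $\frac\pi2y(p)$ from an end of its cylinder. Hence, by the Poincar\'e and Cauchy--Schwarz inequalities, for every $p\in\Sigma$ there is $p'$ in the thick part with
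\begin{equation}\label{poincare}
|f_p-f_{p'}|^2\le C\,y(p)\int|df|_g^2\,dv_g\qquad\text{for all }f\in H^1_{\rm loc}(\Sigma).
\end{equation}

\subsection{A barrier}
\begin{lemma}\label{potential}
Let $\Omega$ be a connected bounded smooth domain with a fixed metric. Let $f$ be bounded, supported in a fixed compact subset of $\Omega$, and of integral zero. Let $U\supset\overline\Omega$ be a regular domain in any ambient surface. Let $\Delta\beta=f$ in $U$, with $\beta=0$ on $\partial U$; if $\partial U=\emptyset$, let $\beta$ vanish at some point of $\supp f$. Then $\sup|\beta|\le C\sup|f|$, with $C$ independent of $U$ and of the ambient surface.
\end{lemma}
\begin{proof}
The Poincar\'e inequality on $\Omega$ gives $\|d\beta\|_2^2=-\int\beta f\le C\|d\beta\|_2\sup|f|$. By interior regularity, the oscillation of $\beta$ on $\supp f$ is at most $C\sup|f|$. If $\partial U\ne\emptyset$, then $\beta$ cannot have a strict sign on $\supp f$, since Hopf's lemma would give a non-zero flux through $\partial U$. So $\beta$ is bounded on $\supp f$, and the maximum principle finishes the proof.
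\end{proof}

\begin{lemma}\label{barrier}
There is a universal $\epsilon>0$ with the following property. Let $g$ be admissible and let $J\in C_c^\infty(\Sigma)$ satisfy
\begin{equation}\label{Jcond}
\int J\,dv_g+\frac Q{2\pi}\Ar>0 .
\end{equation}
There are $\delta,C>0$ such that, for every sufficiently large regular domain $U$, some $b\in C(\Sigma)\cap C^\infty(U)$ satisfies
\[
|b+\epsilon y^{3/4}|\le C,\qquad b\le0\ \text{ outside }U,\qquad \Delta_gb-\tfrac Q2K_g+2\pi J\ge\delta\ \text{ in }U .
\]
If $g=\hg$ and $J=0$, then $\delta$ and $C$ are universal.
\end{lemma}
\begin{proof}
Let $b_0=-\epsilon\chi_0(y)y^{3/4}$, where $\chi_0$ increases smoothly from $0$ at $y=11$ to $1$ at $y=12$. On the thin part $y^{3/4}$ is concave in $t$, and $|y'|,|y''|\le1$. Thus $\kappa:=Q+\Delta_{\hg}b_0\ge Q/2$ for small $\epsilon$. This settles the case $g=\hg$, $J=0$. Moreover $\int\kappa\,dv_{\hg}=Q\Ar$. In finite area this holds because the flux of $b_0$ far out in a cusp tends to zero.

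In general, the form
\[
\varpi=(\Delta_gb_0-\tfrac Q2K_g+2\pi J)\,dv_g-\kappa\,dv_{\hg}
\]
has compact support. Its integral is $2\pi\int J\,dv_g$, by the Stokes and Gauss--Bonnet theorems. By \eqref{Jcond} there is a non-zero $\chi\in C^\infty_c(\Sigma;[0,1])$ with $\tau:=\int\varpi\big/\int\chi\kappa\,dv_{\hg}>-1$. Solve $\Delta_g\beta\,dv_g=\tau\chi\kappa\,dv_{\hg}-\varpi$ as in Lemma \ref{potential}, extend $\beta$ by zero, and set $b=b_0+\beta$. Then $\beta$ is bounded, and in $U$
\[
(\Delta_gb-\tfrac Q2K_g+2\pi J)\,dv_g=(1+\tau\chi)\kappa\,dv_{\hg}.\qedhere
\]
\end{proof}

\section{Liouville Conformal Field Theory}\label{s:lcft}

\subsection{Gaussian Free Field and Gaussian Multiplicative Chaos}
Let $X_U$ be the Dirichlet Gaussian Free Field (GFF) on $U$. Its covariance satisfies $-\Delta_gG_U=2\pi\delta$, and $W_U(x)=\lim_{x'\to x}(G_U(x,x')+\log d_g(x,x'))$. For $\varphi=X_U+u$ with $u$ continuous, and with $\varphi_\delta$ the circle average, the chaos measure is $M=\lim_{\delta\to0}\delta^{\gamma^2/2}e^{\gamma\varphi_\delta}dv_g$. It is unchanged when $(g,\varphi)$ is replaced by $(e^\omega g,\varphi-\frac Q2\omega)$. In a conformal chart we may therefore use the Euclidean metric and the \emph{flat field} $\varphi+\frac Q2\sigma$.

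We use two facts about the chaos measure.
\begin{itemize}
\item[(G1)] Consider regularizations of the GFF on a compact set, by local averages on scales tending to zero. Suppose that $\gamma^2$ times their covariance is at most $-\gamma_1^2\log d_g+C$ for some $\gamma_1<2$. By Kahane's inequality \cite{Kah}, the masses of their Wick exponentials are uniformly integrable and have bounded negative moments. By Shamov's approximation theorem \cite{Sha}, the Wick exponentials converge in probability to that of the GFF.
\item[(G2)] The restriction of the GFF to a disc is almost surely a measurable function of the restriction of $M$ to that disc \cite{BSS}.
\end{itemize}

\subsection{Liouville expectation and correlation functions}
The path integral is
\[
\langle F\rangle_{U,g}=\det(-\Delta_{U,g})^{-1/2}\,\E\big[F(X_U)e^{-\frac Q{4\pi}X_U(K_g)-\mu M(U)}\big].
\]
On a compact surface one replaces $\det$ by $\det'/v_g(\Sigma)$, and $X_U$ by the sum of the zero-mean GFF and a constant that is integrated over $\R$. The insertion $V_\alpha(x)$ is the limit of $\delta^{\alpha^2/2}e^{\alpha\varphi_\delta(x)}$. By Girsanov's theorem, with $\varphi=X_U+u$,
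\begin{equation}\label{girsanov}
\E[\V F(\varphi)]=e^{\sum_j(\alpha_ju(x_j)+\frac12\alpha_j^2W_U(x_j))+\sum_{i<j}\alpha_i\alpha_jG_U(x_i,x_j)}\,\E F\Big(\varphi+\sum_j\alpha_jG_U(\cdot,x_j)\Big).
\end{equation}
The shifted chaos is almost surely finite near $x_j$ if $\alpha_j<Q$, and almost surely infinite otherwise \cite{DKRV}. On a compact surface the correlation functions are finite and non-zero exactly under \eqref{seiberg} \cite{GRV}. The identities \eqref{diffeo} and \eqref{weyl} hold on $U$ when $\psi$ and $\omega$ are compactly supported in $U$ \cite{GRV,GKRV}.

We need a class of measures that is stable under conditioning.

\begin{definition}
Let $U$ be a relatively compact open set with a Dirichlet Green function. Let $\lambda\ge0$ be bounded and Borel. Let $J$ be a smooth function plus a combination of uniform measures on circles in $U$, and let $u\in C(U)$ solve $\Delta_gu=\frac Q2K_g-2\pi J$. The \emph{Liouville measure} with these data is the law of $\varphi=X_U+u$, weighted by $e^{-\int\lambda\,dM}$ and normalized. We assume that the weight is not almost surely zero.

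On a compact surface we use instead the path integral above, with $\mu M$ replaced by $\int\lambda\,dM$ and with the extra weight $e^{\varphi(J)}$. Here we assume \eqref{Jcond}, and that $\lambda$ has a positive lower bound on some open set.

We write $\nu_{U,g,J}$ for the Liouville measure on a regular domain with $\lambda=\mu$ and zero boundary values, and $\nu_{U,g}$ if $J=0$. Thus $\nu_{U,g}(F)=\langle F\rangle_{U,g}/\langle1\rangle_{U,g}$.
\end{definition}

By the Markov property of the GFF, a Liouville measure conditioned on the field outside an open set $V$ is a Liouville measure on $V$. The role of $u$ is then played by the solution $h_V$ of the same equation with boundary values $\varphi$. We call $h_V$ the \emph{harmonic part}.

\subsection{Correlation inequalities}
An observable is \emph{increasing} if it is an increasing function of variables $\varphi(f_i)$ and $M(f_i)$ with $f_i\ge0$. This defines a stochastic order on measures.

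\begin{lemma}\label{ineq}
Let $\nu$ be a Liouville measure and let $m=\nu(\varphi)$ be its mean.
\begin{enumerate}
\item[(a)] The measure $\nu(M)$ has the upper semicontinuous density $\nu(V_\gamma(\cdot))$, the function $m$ is continuous, and
\begin{equation}\label{mean}
\Delta_gm=\tfrac Q2K_g-2\pi J+2\pi\gamma\lambda\,\nu(V_\gamma).
\end{equation}
If $\partial U\neq\emptyset$, then $m=u-\gamma G_U(\lambda\nu(M))\le u$.
\item[(b)] If $\rho$ is a compactly supported signed measure of finite energy, then $\xi=\varphi(\rho)$ has a log-concave law, and
\[
\log\nu(e^{\xi-\nu(\xi)})\le\pi\sup_{f\in H_0^1(U)}\frac{\rho(f)^2}{\|df\|_2^2}.
\]
If $\partial U\ne\emptyset$, the right side is half the variance of $X_U(\rho)$.
\item[(c)] If $\partial U\ne\emptyset$, then $\nu(\V)\le e^{\sum_j\alpha_jm(x_j)}\,\E[\V(X_U)]$.
\item[(d)] Increasing observables are positively correlated. In particular $\nu$ increases when $\lambda$ is lowered, or when it is tilted by $e^{\varphi(\rho)}$ with $\rho\ge0$.
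\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is Gaussian integration by parts together with \eqref{girsanov}. Semicontinuity follows from \eqref{girsanov} and Fatou's lemma.

For (b), first let $\lambda$ have compact support. The conditional expectation of $\int\lambda\,dM$ given finitely many Gaussian coordinates is a convex function of them. So $\nu$ is a limit of Gaussian measures with log-concave weights. On a compact surface we also replace Lebesgue measure on the constant mode by a wide Gaussian. Such measures have log-concave marginals, and the variance of a linear functional is at most its Gaussian value \cite{BL}. The same holds after a tilt by $e^{s\xi}$, and two integrations in $s$ give the bound. Both properties pass to the limit, and then to general $\lambda$.

Part (c) is (b) applied to circle averages around the $x_j$. Part (d) is the FKG inequality, proved in our setting in Appendix \ref{s:fkg}.
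\end{proof}

For $\eta\in C_c^\infty(U)$, the Cameron--Martin theorem gives
\begin{gather}
\nu(F)=\nu\big(F(\varphi-\eta)e^{\Theta}\big),\label{shift}\\
\Theta=\int(1-e^{-\gamma\eta})\lambda\,dM-\frac{\varphi(\Delta_g\eta)}{2\pi}-\frac1{4\pi}\int(|d\eta|_g^2-QK_g\eta)\,dv_g-J(\eta).\nonumber
\end{gather}
In particular $\nu(e^\Theta)=1$. If $0\le\eta\le1$ and $\lambda=\mu$ on $\supp\eta$, it follows that for every $1\le q<\infty$
\begin{equation}\label{moments}
\|M(\{\eta=1\})\|_{L^q(\nu)}\le C\big(1+\|\varphi(\Delta_g\eta)\|_{L^q(\nu)}\big).
\end{equation}
This also holds for $\nu$ tilted by $\V$, with $\sum_j\alpha_j\delta_{x_j}$ added to $J$.

\section{Bounds for the mean field}\label{s:bounds}

\subsection{Upper bound}
The point of the following lemma is that nothing is assumed about $u$ near $\partial D_4$.

\begin{lemma}\label{upper}
Let $\Omega\subset D_4$ be open, and suppose that every point of $D_4\setminus\Omega$ is joined to $\partial D_4$ by a path that avoids $\Omega$. Let $\nu$ be a Liouville measure on $\Omega$ for the Euclidean metric, with $J=0$ and $\lambda\ge1$. Assume that $\limsup u\le0$ at each point of $D_4\cap\partial\Omega$. Then $m\le C$ on $\Omega\cap\overline D_3$, with $C$ universal.
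\end{lemma}
\begin{proof}
By Lemma \ref{ineq}(a), $m_+=\max(m,0)$, extended by zero, is continuous and subharmonic in $D_4$. We claim that there are universal $c_0,L>0$ such that
\begin{equation}\label{gain}
|z|\le\tfrac72,\quad m(z)\ge L\quad\Longrightarrow\quad\max_{\overline B(z,2r)}m_+\ge m(z)+c_0,\qquad r=e^{-m(z)/(Q+1)}.
\end{equation}
Suppose this holds, and that $m(z_0)\ge L$ with $|z_0|\le3$. Iteration gives points $z_k$ with $m(z_k)\ge L+kc_0$. The sum of the steps is at most $\sum_k2e^{-(L+kc_0)/(Q+1)}$, which is less than $1/2$ once $L$ is large. This contradicts the boundedness of $m_+$ on $\overline D_{7/2}$. So it suffices to prove \eqref{gain}.

Let $B=B(z,r)$. If $\overline B\not\subset\Omega$, the complement of $\Omega$ crosses the annulus $B(z,2r)\setminus B$. Beurling's projection theorem gives $m(z)\le(1-p_0)\max_{\overline B(z,2r)}m_+$ with an absolute $p_0>0$. This implies \eqref{gain} for large $L$.

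Now let $\overline B\subset\Omega$. We shall take $c_0\le1$, so we may assume that $m\le m(z)+1$ on $\overline B$. The function $\nu(h_B)$ is the harmonic extension of $m|_{\partial B}$, and $\nu(h_B(z))\ge m(z)$. Harnack's inequality gives $\nu(h_B)\ge m(z)-2$ on $\frac12B$. By Lemma \ref{ineq}(b), the variance of $h_B$ at points of $\frac34B$ is at most $\log\frac1r+C$. By the mean value property,
\[
\nu\Big(\sup_{\frac12B}|h_B-\nu(h_B)|\Big)\le C\sqrt{\log(1/r)} .
\]
Since $m(z)=(Q+1)\log\frac1r$, the event that $h_B\ge Q\log\frac1r$ on $\frac12B$ has probability at least $1/2$ if $L$ is large.

Condition on the field outside $B$ and rescale $B$ to $D_1$. Then $\varphi-h_B$ becomes a GFF on $D_1$, weighted by the potential with coefficient $\lambda r^{\gamma Q}e^{\gamma h_B}$. On the event above this coefficient is at least $\one_{D_{1/2}}$. By Lemma \ref{ineq}(d), the conditional mean at the centre is then at most the mean for the coefficient $\one_{D_{1/2}}$. By Lemma \ref{ineq}(a) the latter is at most $-2c_0$, for a universal $c_0\in(0,1]$. Off the event the conditional mean is still non-positive. Hence $m(z)\le\nu(h_B(z))-c_0\le\max_{\partial B}m-c_0$.
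\end{proof}

A smooth metric, a smooth source, a different positive lower bound for $\lambda$ and a different upper bound for the boundary values only change the constant. Indeed, we pass to the flat field and subtract a bounded smooth function. Conditioning on the outside of a disc thus gives:
\begin{equation}\label{interior}
\parbox{0.85\textwidth}{if $\lambda=\mu$ and $J$ is smooth on a disc in $U$, then $m$ and $\nu(V_\gamma)$ are bounded above on smaller discs, by constants that depend only on $g$ and $J$ in the disc.}
\end{equation}
The bound on $\nu(V_\gamma)$ comes from Lemma \ref{ineq}(c) for the conditioned measure.

For $\nu=\nu_{U,g,J}$ we extend $\varphi$ by zero outside $U$, so that $m$ is continuous on $\Sigma$. Let $\xi_p$ be the average of the flat field over $\partial D_1$ in the standard chart at $p$.

\begin{corollary}\label{upper2}
Let $\nu=\nu_{U,g,J}$ with $J\in C_c^\infty(\Sigma)$. Then $m\le Q\log y+C$ and $\nu(V_\gamma)\le Cy^2$ in $U$, and $\nu(e^{\xi_p})\le C$ for all $p\in\Sigma$. If $\overline D_1\subset U$ in the standard chart at $p$, then
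\begin{equation}\label{small}
\nu(V_\gamma(p))\le Cy(p)^2\,\nu\big(\min(1,e^{\gamma\xi_p})\big).
\end{equation}
The constants are universal if $g=\hg$ and $J=0$.
\end{corollary}
\begin{proof}
Condition on the field outside $\Omega=U\cap D_4$. The complement of $U$ has no compact component, and the flat field equals $\frac Q2\sigma=-Q\log y+O(1)$ outside $U$. So Lemma \ref{upper} bounds the conditional mean of the flat field on $\overline D_3$. Since $G_\Omega\le G_{D_4}$, the first three bounds follow from Lemma \ref{ineq}(b) and (c).

For \eqref{small}, condition on the field outside $D_1$. The conditional mean of the flat field at $p$ is at most $C$ by \eqref{interior}, and at most $\xi_p+C$ by Lemma \ref{ineq}(a). Now apply Lemma \ref{ineq}(c).
\end{proof}

\subsection{Lower bound}
\begin{proposition}\label{lower}
Let $g$ be admissible and let $J\in C_c^\infty(\Sigma)$ satisfy \eqref{Jcond}. For all sufficiently large regular domains $U$, the mean of $\nu_{U,g,J}$ satisfies $m\ge-Cy^{3/4}$. The constant is universal if $g=\hg$ and $J=0$.
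\end{proposition}
\begin{proof}
Let $w=m-b$, with $b$ from Lemma \ref{barrier}. We must bound $w$ from below. Since $w\ge0$ outside $U$, we may assume that $w$ attains a negative minimum over $\Sigma$ at a point $p\in U$. By \eqref{mean},
\begin{equation}\label{weq}
\Delta_gw\le2\pi\gamma\mu\,\nu(V_\gamma)-\delta\qquad\text{in }U.
\end{equation}
We work in the standard chart at $p$ and write $y=y(p)$. By Corollary \ref{upper2}, the Euclidean Laplacian of $w$ is at most $C$ in $U\cap D_3$. If $\overline D_1\not\subset U$, then $\partial U$ has harmonic measure at least $p_0$ in $U\cap D_3$, seen from $p$. Hence $w(p)\ge(1-p_0)w(p)-C$, and we are done.

Suppose $\overline D_1\subset U$. The right side of \eqref{weq} is non-negative at $p$. Otherwise, by semicontinuity, $w$ would be strictly superharmonic near its minimum. So \eqref{small} gives
\begin{equation}\label{atmin}
\nu\big(\min(1,e^{\gamma\xi_p})\big)\ge C^{-1}y^{-2}.
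\end{equation}

We first show that $y$ is bounded. Take $p'$ as in \eqref{poincare}. The mean of the flat field has bounded Laplacian in $D_1$, and $w\ge w(p)$ everywhere. Therefore
\begin{equation}\label{twomeans}
\nu(\xi_p)\le w(p)-\epsilon y^{3/4}+C,\qquad\nu(\xi_{p'})\ge w(p)-C .
\end{equation}
So $\xi_p-\xi_{p'}$ has mean at most $-\epsilon y^{3/4}+C$. By \eqref{poincare} and Lemma \ref{ineq}(b) it is sub-Gaussian with variance parameter $Cy$. Also $\nu(e^{\xi_{p'}})\le C$. It follows that
\[
\nu\big(\xi_p>-\tfrac\epsilon3y^{3/4}\big)\le\nu\big(\xi_{p'}>\tfrac\epsilon3y^{3/4}\big)+\nu\big(\xi_p-\xi_{p'}>-\tfrac{2\epsilon}3y^{3/4}\big)\le Ce^{-\sqrt y/C}.
\]
The left side of \eqref{atmin} is thus at most $Ce^{-\sqrt y/C}$, and so $y\le C$.

Now let $\nu(\xi_p)=-\Lambda$ and let $s$ be the standard deviation of $\xi_p$. A log-concave density is bounded by $C/s$. Together with Chebyshev's inequality and $\nu(e^{\xi_p})\le C$, this gives for $0<L<\Lambda$
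\[
\nu\big(\min(1,e^{\gamma\xi_p})\big)\le e^{-\gamma L}+Ce^{-L}+\min\Big(\frac{CL}s,\frac{s^2}{(\Lambda-L)^2}\Big).
\]
For fixed $L$ the last term tends to zero as $\Lambda\to\infty$, uniformly in $s$. Taking $L$ large, we see from \eqref{atmin} that $\Lambda\le C$. By \eqref{twomeans}, $w(p)\ge-C$.
\end{proof}

\subsection{Local compactness}
\begin{lemma}\label{compact}
Fix $B>0$, smooth bounded open sets $W\Subset V\Subset\Omega$ without closed components, and a metric on $\overline\Omega$. Consider all Liouville measures, in any ambient surface, whose domain contains $\overline\Omega$ and for which $\lambda=\mu$, $J=0$ and $m\ge-B$ on $\Omega$.
\begin{enumerate}
\item[(a)] Every moment of $M(W)$, of $\|h_V\|_{C^k(W)}$, and of $\varphi(f)$ for $f\in C_c^\infty(\Omega)$, is uniformly bounded.
\item[(b)] The laws of $\varphi|_W$ have uniformly integrable densities with respect to the law of $X_V|_W$.
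\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xi$ be $\varphi(f)$ with $f\ge0$, or $h_V(z)$ with $z$ in a compact subset of $V$. Condition on the field outside $\Omega$. Then \eqref{interior} and Lemma \ref{ineq}(b) give $\nu(e^\xi)\le C$. Since $\nu(\xi)\ge-C$, we get $\nu(|\xi|)\le C$. All moments of a log-concave variable are controlled by the first. Interior estimates for harmonic functions and \eqref{moments} now give (a).

For (b), let $\tilde\nu$ be obtained by setting $\lambda=0$ on $V$. Its mean is at least $-B$ on $\Omega$, by Lemma \ref{ineq}(d). Take $V\Subset V'\Subset\Omega$ and condition on the field outside $\Omega$. The conditional mean is bounded above on $\partial V'$ by \eqref{interior}. It is then bounded above in $V'$, by \eqref{mean} and the maximum principle. As before, $h_V$ is tight in $C^\infty_{\rm loc}(V)$ under $\tilde\nu$, and Lemma \ref{ineq}(c) gives $\tilde\nu(M(V))\le C$.

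Under $\tilde\nu$ we have $\varphi|_V=X_V+h_V$ with independent terms. So (b) holds for $\tilde\nu$ by the Cameron--Martin theorem. Finally, Jensen's inequality gives
\[
\nu=\frac{e^{-\mu M(V)}}{\tilde\nu(e^{-\mu M(V)})}\,\tilde\nu\le e^{\mu C}\tilde\nu .\qedhere
\]
\end{proof}

We say that measures converge \emph{locally} if the expectations converge for all bounded measurable functions of the field on a relatively compact set. By the Dunford--Pettis theorem, Lemma \ref{compact} provides locally convergent subsequences. Their limits satisfy the same bounds and the equation \eqref{mean}. The means converge locally uniformly, since their Laplacians are locally bounded.

\section{Infinite volume limit}\label{s:limit}

\begin{proposition}\label{unique}
Let $\Sigma$ be non-compact and $g$ admissible. As $U\uparrow\Sigma$, the measures $\nu_{U,g}$ converge locally to a probability measure $\nu_g$. If $g'=e^\omega g$ is admissible for some complete hyperbolic metric, possibly different from $\hg$, then $\nu_{g'}$ is the image of $\nu_g$ under $\varphi\mapsto\varphi-\frac Q2\omega$.
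\end{proposition}
\begin{proof}
Subsequential limits exist by Proposition \ref{lower} and Lemma \ref{compact}. Take one limit for $g$ and one for $g'$, and express both in the metric $g$. The case $g'=g$ is allowed. We construct a measure $\nu^+$ that dominates both, and show that each of them equals $\nu^+$.

\emph{Step 1: a dominating measure.} Take regular domains $W\Subset V$ and $\chi\in C_c^\infty(V)$ with $\chi=1$ near $\overline W$. Choose $0\le J_0\in C_c^\infty(V\setminus\overline W)$, strictly positive on $\supp d\chi$. Let $u_V$ solve $\Delta_gu_V=\frac Q2K_g$ with zero boundary values. For $s\ge0$, let $\nu^{W,s}$ be the Liouville measure on $V$ with $u=u_V+sG_VJ_0$ and $\lambda=\mu\one_W$.

Condition one of the finite volume measures on the field outside $V$. Removing the potential from $V\setminus W$ increases the conditional measure. After that, the law of $\varphi|_W$ does not change if $h_V$ is replaced by
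\[
u_V+\chi(h_V-u_V)=u_V+G_VJ_h ,
\]
where $J_h$ is smooth and supported in $\supp d\chi$. On the event $J_h\le sJ_0$, the conditional measure is therefore dominated on $W$ by $\nu^{W,s}$. By Lemma \ref{compact}(a), the probability of this event tends to one as $s\to\infty$, uniformly in large $U$ and for both metrics.

Let $W_k\uparrow\Sigma$ and choose $s_k$ so that this probability exceeds $1-1/k$. The measure $\nu^{W_k,s_k}$ dominates $\nu_{V_k,g}$, so its mean is locally bounded below. Lemma \ref{compact} gives a subsequential local limit $\nu^+$, which dominates both of our limits.

\emph{Step 2: equality.} Let $\nu$ be the limit for $g$; the argument for $g'$ is the same, in its own standard charts. Let $m$ and $m^+$ be the means of $\nu$ and $\nu^+$, and put $d=m^+-m$. By domination and \eqref{mean},
\[
d\ge0,\qquad\Delta_gd\;dv_g=2\pi\gamma\mu\,\big(\nu^+(M)-\nu(M)\big)\ge0 .
\]
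By \eqref{interior} in standard charts and Proposition \ref{lower}, $d\le Cy^{3/4}$. In a cusp this is $o(t)$, so $d$ extends subharmonically across the puncture. By the maximum principle, $d_*:=\sup d$ equals the supremum over the thick part. In particular it is finite.

Take $p_k$ in the thick part with $d(p_k)\to d_*$. Consider the laws of the flat field under $\nu$ and $\nu^+$ in the standard charts at $p_k$. Their means are bounded below uniformly in $k$, so the conclusions of Lemma \ref{compact} hold uniformly in $k$. Along a subsequence they converge on $D_1$ to measures $\nu_\infty\le\nu_\infty^+$, both absolutely continuous with respect to the law of $X_{D_2}|_{D_1}$.

The difference of their means is subharmonic and attains its maximum $d_*$ at the origin. It is therefore constant, and $\nu_\infty(M)=\nu^+_\infty(M)$ on $D_1$. Stochastically ordered random vectors with equal means have the same law. Hence $M|_{D_1}$ has the same law under both measures, and by (G2) so does the field. Thus $d_*=0$. Now $\nu\le\nu^+$ have the same mean, so they coincide.
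\end{proof}

\section{Variation of correlation functions}\label{s:var}

\subsection{Insertions}
Choose small disjoint conformal discs $B_j$ centred at the $x_j$. Let $\mathcal F$ be the $\sigma$-algebra of the field outside them, and let $Y=\nu_{U,g}(\V\mid\mathcal F)$. Explicitly,
\begin{equation}\label{Y}
Y=\frac{\E[\V e^{-\mu M(B)}]}{\E[e^{-\mu M(B)}]},\qquad B=\bigcup_jB_j,
\end{equation}
where the expectations are over $X_B$ and $\varphi=X_B+h_B$. Thus $Y$ is a function of $h_B$ that does not depend on $U$.

\begin{lemma}\label{insert}
Assume \eqref{seiberg}. There is $q>1$ such that $\nu_{U,g}(Y^q)\le C$ for all large $U$. If $V$ is a smooth bounded open set without closed components, $\partial V$ contains no $x_j$, and $\K\subset V$ is compact, then for all $n,k$ and all large $U$
\[
\nu_{U,g}\Big(\V\,\big(1+\|h_V\|_{C^k(\K)}+M(V)\big)^n\Big)\le C .
\]
\end{lemma}
\begin{proof}
Let $m_{\mathcal F}$ be the conditional mean. Lemma \ref{ineq}(c) gives $Y\le C\exp\sum_j\alpha_jm_{\mathcal F}(x_j)$. By \eqref{interior}, the Laplacian of $m_{\mathcal F}$ on $\frac12B_j$ is bounded by a deterministic constant. Let $f_j\,dv_g$ be a smooth radial probability measure in $\frac12B_j$, and let $J=\sum_j\alpha_jf_j$. Then $Y\le Ce^{m_{\mathcal F}(J)}$. By Jensen's inequality and the convexity of $s\mapsto\log\nu_{U,g}(e^{s\varphi(J)})$,
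\[
\nu_{U,g}(Y^q)\le C\nu_{U,g}(e^{q\varphi(J)})\le C\exp\big(q\,\nu_{U,g,qJ}(\varphi(J))\big).
\]
For $q$ close to $1$, the source $qJ$ satisfies \eqref{Jcond}. The right side is then bounded by Corollary \ref{upper2} and Proposition \ref{lower}.

For the second claim, take the $B_j$ disjoint from $\partial V$. Apply \eqref{moments} to the measure tilted by $\V$, with $\eta=1$ near $\overline V\cup\overline B$. This replaces $M(V)$ by $\varphi(\Delta_g\eta)$. Both this variable and $h_V$ are $\mathcal F$-measurable, so H\"older's inequality and Lemma \ref{compact}(a) apply.
\end{proof}

\subsection{Local variations of the metric}
Let $V\Subset U$ be a smooth open set without closed components, containing the $x_j$. Let $g_t$ be a smooth family of metrics that agree outside a compact set $\K\subset V$. Let $h$ be the harmonic part in $V$ for $g_0$. The harmonic part for $g_t$ is $h+k_t$, where
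\[
\Delta_{g_t}k_t=\tfrac Q2K_{g_t}-\Delta_{g_t}h,\qquad k_t|_{\partial V}=0 .
\]
The right side is supported in $\K$. The change in the free action of the harmonic part is
\[
q_t=\frac1{4\pi}\Big[\int_{\K}(|dh|_{g_s}^2+QK_{g_s}h)\,dv_{g_s}\Big]_{s=0}^{s=t}-\frac1{4\pi}\int_V|dk_t|_{g_t}^2dv_{g_t}.
\]
By the Gauss--Bonnet theorem it depends on $h$ only through $dh|_{\K}$, as does $k_t$. Define
\[
R_t(h)=\Big(\frac{\det(-\Delta_{V,g_0})}{\det(-\Delta_{V,g_t})}\Big)^{1/2}e^{-q_t}\,\frac{\E_t[\V e^{-\mu M(V)}]}{\E_0[e^{-\mu M(V)}]},
\]
where $\E_t$ refers to the metric $g_t$ and the field $X_V+h+k_t$, with $h$ fixed. For every non-negative function $F$ of the field outside $V$,
\begin{equation}\label{glue}
\langle\V F\rangle_{U,g_t}=\langle R_tF\rangle_{U,g_0}.
\end{equation}

This is the gluing property of \cite[Section 5]{GKRV}, written as a ratio, and we recall why it holds. By the Markov property it suffices to compare the laws of the two free fields on $\partial V$. Their precision operators are, up to a factor $2\pi$, the Neumann jump operators $\mathsf N_t$ and $\mathsf N_0$, which differ by a smoothing operator. With the curvature weights included, the relative density is $\det(\mathsf N_t\mathsf N_0^{-1})^{1/2}e^{-q_t}$. By the formula of \cite{BFK}, $\det(-\Delta_U)$ is the product of $\det(-\Delta_V)$, $\det(-\Delta_{U\setminus\overline V})$, $\det\mathsf N$ and a constant determined by the metric near $\partial V$. On a compact surface the same holds for $\det'(-\Delta)/v_g(\Sigma)$ and $\det'\mathsf N$. The Neumann determinants cancel, and \eqref{glue} follows.

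The next lemma uses the change of covariance formula, as in \cite[Section 5]{Oik}. Because we have conditioned first, only the mass of $V$ appears.

\begin{lemma}\label{diff}
For almost every $h$, the function $t\mapsto R_t(h)$ is smooth. With $H=1+\|dh\|_{C^1(\K)}$, every derivative of order $n$ satisfies
\[
|\partial_t^nR_t|\le C_nH^{2n}R_t\,\frac{\E_t[\V(1+M(V))^{2n}e^{-\mu M(V)}]}{\E_t[\V e^{-\mu M(V)}]}.
\]
The constant depends only on $V$, $\K$, the insertions and the family $g_t|_V$, and is uniform on $C^\infty$-compact sets of families.
\end{lemma}
\begin{proof}
Let $G_t$ and $W_t$ be the Green function of $(V,g_t)$ and its regular part. If $\psi_t$ is a smooth family of local conformal coordinates, then $G_t(z,z')+\log|\psi_t(z)-\psi_t(z')|$ is smooth in $(t,z,z')$. The function $\log(|\psi_t(z)-\psi_t(z')|/|\psi_0(z)-\psi_0(z')|)$ and all its $t$-derivatives are bounded near the diagonal. Outside $\K$, the difference $G_t-G_0$ is harmonic in each variable, and it vanishes on $\partial V$. Hence $G_t-G_0$, $W_t-W_0$ and all their $t$-derivatives are bounded.

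The determinant is smooth in $t$. Elliptic estimates bound the $t$-derivatives of $k_t$ by $CH$ and those of $q_t$ by $CH^2$. By \eqref{girsanov} we can therefore write
\[
R_t=e^{p_t}\,\E[e^{-\mu M_t(V)}],\qquad M_t(dz)=e^{a_t(z)}:\!e^{\gamma X_t(z)}\!:\vartheta(dz).
\]
Here $X_t$ has covariance $G_t$ and the measure $\vartheta$ does not depend on $t$. Derivatives of positive order satisfy $|\partial_t^np_t|\le CH^2$ and $\sup|\partial_t^na_t|\le CH$.

Restrict $\vartheta$ to a compact subset of $V\setminus\{x_j\}$, and mollify $X_t$ by a kernel independent of $t$. The new covariance $C_t$ has $t$-derivatives bounded uniformly in the mollification. For bounded $F$ on $V^k$ put $[F]=\E[e^{-\mu M_t(V)}\int F\,dM_t^{\otimes k}]$. Gaussian interpolation gives, with a dot for one partial derivative in $t$,
\begin{align*}
\partial_t[F]&=\Big[F\Big(\sum_{i\le k}\dot a(z_i)+\gamma^2\sum_{i<j\le k}\dot C(z_i,z_j)\Big)\Big]\\
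&\quad-\mu\Big[F\Big(\dot a(z_{k+1})+\gamma^2\sum_{i\le k}\dot C(z_i,z_{k+1})\Big)\Big]+\frac{\mu^2\gamma^2}2\big[F\,\dot C(z_{k+1},z_{k+2})\big].
\end{align*}
The diagonal terms are cancelled by the Wick ordering. By iteration,
\[
|\partial_t^n[1]|\le C_nH^n\,\E\big[(1+M_t(V))^{2n}e^{-\mu M_t(V)}\big].
\]
The integrand on the right is a bounded continuous function of $M_t(V)$. Remove the mollification by (G1), and then the restriction of $\vartheta$ by monotone convergence. The Arzel\`a--Ascoli theorem shows that the limit is smooth and obeys the same bound.
\end{proof}

\subsection{Existence and smoothness}
\begin{proposition}\label{smooth}
Assume \eqref{seiberg}, and let $g_t$ be as in Theorem \ref{main}(1). The functions $\Phi_U=\langle\V\rangle_{U,g_t}/\langle1\rangle_{U,\hg}$ are smooth in $(t,x)$ and converge in $C^\infty_{\rm loc}$ to a positive limit.
\end{proposition}
\begin{proof}
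By \eqref{diffeo}, a motion of the points can be absorbed in the family of metrics, so we fix $x$. First let $\Sigma$ be non-compact. Adding a parameter, we may assume that the family is connected and that $g_0=\hg$. Choose $V$ containing $\K$ and the points.

By \eqref{glue}, $\Phi_U(t)=\nu_{U,\hg}(R_t)$. Put $Z_U(t)=\langle1\rangle_{U,g_t}/\langle1\rangle_{U,\hg}$. Lemma \ref{diff} and \eqref{glue} give
\begin{equation}\label{dbound}
\nu_{U,\hg}(|\partial_t^nR_t|)\le C\,Z_U(t)\,\nu_{U,g_t}\big(\V H^{2n}(1+M(V))^{2n}\big)\le C\,Z_U(t).
\end{equation}
The last step is Lemma \ref{insert}. It applies because, on exchanging the roles of $g_0$ and $g_t$, the variable $H$ is controlled by a $C^3$ norm of $h+k_t$ near $\K$. These bounds for all $n$ justify differentiation under the expectation.

Without insertions, \eqref{dbound} says that $|\partial_t\log Z_U|\le C$. Since $Z_U(0)=1$, the function $Z_U$ is locally bounded, uniformly in $U$. So all derivatives of $\Phi_U$ are locally bounded, uniformly in $U$.

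It remains to prove pointwise convergence. The variable $R_t$ is a function of the field near $\partial V$, where all the metrics agree. It is finite and positive almost surely for the GFF, because $\alpha_j<Q$. By \eqref{glue} and Lemma \ref{insert},
\[
\nu_{U,\hg}(R_t\one_{R_t>L})=Z_U(t)\,\nu_{U,g_t}(Y\one_{R_t>L})\le C\,\nu_{U,g_t}(R_t>L)^{1-1/q}.
\]
By Lemma \ref{compact}(b) this tends to zero as $L\to\infty$, uniformly in $U$. Proposition \ref{unique} now gives $\Phi_U(t)\to\nu_{\hg}(R_t)\in(0,\infty)$.

If $\Sigma$ is compact, only smoothness has to be shown. Locally in $t$, conformal coordinates together with \eqref{diffeo} and \eqref{weyl} let us assume that $g_t$ is constant on a small disc. Let $V$ be the complement of a smaller closed disc, and apply \eqref{dbound} with a member of the family in place of $\hg$.
\end{proof}

\begin{proposition}\label{necessary}
If \eqref{seiberg} fails, then \eqref{limit} has no limit in $(0,\infty)$.
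\end{proposition}
\begin{proof}
The compact case is in \cite{GRV}, so let $\Sigma$ be non-compact. If some $\alpha_j\ge Q$, then $\langle\V\rangle_{U,g}=0$. There remains the case where $\Ar<\infty$, all $\alpha_j<Q$ and $\sum_j\alpha_j+Q\Ar/2\pi\le0$. By Proposition \ref{smooth} without insertions, and Fatou's lemma, it suffices to show that $\nu_g(Y)=\infty$.

Let $\eta_L$ equal $1$ except in the cusps, where it is a fixed smooth function of $t/L$ that drops to $0$ between $t=L$ and $t=2L$. Then $\|d\eta_L\|_2\to0$ and $\int K_g\eta_L\,dv_g\to-2\Ar$. Under $\nu_g$, the variable $\varphi(\Delta_g\eta_L)$ has variance $O(1/L)$. Its mean is $O(L^{-1/4})$, since $|m|\le Cy^{3/4}$.

Apply \eqref{shift} with $a\eta_L$, where $a\ge0$, and drop the non-negative potential term from $\Theta$. Let $U\uparrow\Sigma$ and then $L\to\infty$. For non-negative local $F$ we obtain
\[
\nu_g(F)\ge e^{-aQ\Ar/2\pi}\,\nu_g(F(\varphi-a)).
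\]
Let $Y_0>0$ be the numerator in \eqref{Y}. Then $Y(\varphi-a)\ge e^{-a\sum_j\alpha_j}Y_0(\varphi)$. Fix $p$ and a half-open unit interval $I$ with $\nu_g(\xi_p\in I)>0$. We get
\[
\nu_g(Y\one_{\xi_p\in I-a})\ge\nu_g(Y_0\one_{\xi_p\in I})>0 .
\]
Summing over $a=0,1,2,\dots$ gives $\nu_g(Y)=\infty$.
\end{proof}

\section{Conformal Ward identities}\label{s:ward}

From now on we assume \eqref{seiberg}. For compactly supported $\psi$ and $\omega$, the identities \eqref{diffeo} and \eqref{weyl} pass to the limit \eqref{limit}.

\subsection{Stress-Energy tensor}
\begin{proof}[Proof of Theorem \ref{main}]
The existence criterion and (1) are Propositions \ref{smooth} and \ref{necessary}.

\emph{Part (2).} The $n$-th derivative in the metric is multilinear. By the uniformity of our constants, it is bounded on $C^\infty$-bounded sets of perturbations with fixed compact support. By the Schwartz kernel theorem it is a distribution on $\Sigma^n$, depending smoothly on $x$.

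Restrict it to a product of disjoint discs that avoid the $x_j$. By \eqref{diffeo} it is divergence-free in each $z_k$. By \eqref{weyl}, its trace in $z_k$ is a constant multiple of $K_g(z_k)$ times a derivative of order $n-1$, which is smooth by induction. In conformal coordinates, each of the remaining components therefore has, for every $k$, a smooth $\partial_{z_k}$ or $\partial_{\bar z_k}$ derivative. So its Laplacian in $(z_1,\dots,z_n)$ is smooth. The same holds for its $x$-derivatives, and elliptic regularity gives (2).

\emph{Part (3).} We follow Polyakov's light-cone computation \cite{Pol}; compare \cite{KO,Oik}. Let $f=\sum_k\eps_kf_k$. We write $\equiv$ for equality modulo terms that contain a factor $\bar\eps_k$, since these do not affect the derivatives $\partial_{\eps_1}\cdots\partial_{\eps_n}|_0$. Then $g_f\equiv e^\sigma(dz+f\,d\bar z)d\bar z$, and direct computation gives
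\begin{align*}
K_{g_f}dv_{g_f}&\equiv-2\,dv_{\hg}+4\,\partial(\partial f+f\partial\sigma)\,d^2z,\\
\mathcal L_{v\partial_z}g_f&\equiv(\nabla v)\,g_f+e^\sigma(\bar\partial v+v\partial f-f\partial v)\,d\bar z^2 .
\end{align*}
The first term of the Lie derivative is a Weyl variation. The second is a variation of $f$. Since $\int\nabla v\,dv_{\hg}=0$, two integrations by parts give
\[
\frac c{48\pi}\int K_{g_f}\nabla v\,dv_{g_f}\equiv\frac c{12\pi}\int f\,\nabla^3v\,d^2z .
\]
Let $\Phi(f)=\langle\V\rangle_{g_f}$, and let $\Phi'(f)$ be the complex linear part of its differential. The infinitesimal form of \eqref{diffeo}, extended linearly to complex vector fields, reads
\[
\Phi'(f)[\bar\partial v+v\partial f-f\partial v]+\Big(\frac c{12\pi}\int f\nabla^3v\,d^2z-\sum_j\Delta_{\alpha_j}\nabla v(x_j)\Big)\Phi(f)\equiv\sum_jv(x_j)\partial_{x_j}\Phi(f).
\]
Applying $(-\pi)^n\partial_{\eps_1}\cdots\partial_{\eps_n}|_0$ gives \eqref{ward}.
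\end{proof}

\subsection{Uniform bounds}
\begin{proof}[Proof of Theorem \ref{uniform}]
All constants in this proof depend only on $\gamma,\mu,n$ and $\sum_j|\alpha_j|$.

\emph{Step 1: the gradient of the mean.} Let $m$ be the mean of $\nu_{\hg}$, where $\nu_{\hg}=\nu_{\Sigma,\hg}$ for compact $\Sigma$. We claim that $|dm|_{\hg}\le Cy$. Where $y$ is bounded, this follows from the bounds on $m$ and $\Delta_{\hg}m$ in Section \ref{s:bounds}. On a thin cylinder, $\tilde m=m-Q\log y$ satisfies
\[
0\le(\partial_t^2+\partial_\theta^2)\tilde m\le C,\qquad-Cy^{3/4}\le\tilde m\le C .
\]
Its average over $\theta$ is convex in $t$, is bounded above, and has bounded slope at the finite ends. Hence its slope is bounded everywhere. The $L^2(d\theta)$ norm $\ell(t)$ of the remainder satisfies $\ell''\ge\ell-C$ in the sense of distributions. It is bounded at the finite ends and grows at most like $t^{3/4}$, so it is bounded by the maximum principle. Interior estimates now prove the claim.

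\emph{Step 2: insertions.} Let $\Omega_k$ be the disc of radius $r_k/2$ about $z_k$, identified conformally with $D_4$. These discs are disjoint and contain no $x_j$. The metrics $r_k^{-2}\hg$ on them lie in a fixed compact family. By Step 1, for large $U$ the mean of $\nu_{U,\hg}$ has bounded oscillation on each $\Omega_k$.

Tilt $\nu_{U,\hg}$ by the factors $e^{\alpha_j\varphi(\rho_j)}$, where $\rho_j$ is the uniform probability measure on a small circle about $x_j$. Add them one at a time, positive weights first, so that \eqref{Jcond} holds at each stage. At step $j$, let $e_j$ be the change of the mean and $\pi_j$ the change of $\gamma\mu\,\nu(M)$. By Lemma \ref{ineq}(d), both have the sign of $\alpha_j$, and $-\Delta e_j=2\pi(\alpha_j\rho_j-\pi_j)$.

The total mass of $|\pi_j|$ is at most $|\alpha_j|$. On a compact surface this follows by integrating the equation. Otherwise $G_U|\pi_j|\le|\alpha_j|G_U\rho_j$, and we integrate against the equilibrium measures of compact sets exhausting $U$. By Green's identity and Lemma \ref{potential},
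\[
|e_j(f)|\le C|\alpha_j|\sup|f|
\]
for all $f$ of integral zero supported in $\overline D_3\subset\Omega_k$, where integrals are taken in the chart.

The mean of the tilted measure has bounded Laplacian on $D_3$, by \eqref{interior}. It therefore has bounded gradient on $D_2$. Let $V$ be the union of the $n$ discs $D_1$, and $\K$ the union of the discs $\overline D_{1/2}$. The derivatives of $h_V$, and $\varphi(\Delta\eta)$ for a fixed cutoff $\eta\in C_c^\infty(D_2)$, are unchanged when a constant is added to $\varphi$. So their means are bounded, and Lemma \ref{ineq}(b) bounds their fluctuations. With \eqref{moments}, all moments of $H$ and $M(V)$ are bounded. Shrinking the circles and using Fatou's lemma, we get
\begin{equation}\label{unimom}
\nu_{U,\hg}\big(YH^{2n}(1+M(V))^{2n}\big)\le C\,\nu_{U,\hg}(Y),
\end{equation}
where the discs $B_j$ are chosen disjoint from the $\Omega_k$.

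\emph{Step 3: conclusion.} Let $f_k$ be a fixed radial bump of integral one in $D_{1/2}\subset\Omega_k$. Apply \eqref{glue} and Lemma \ref{diff} to $g_f$, with no insertions in $V$ and with $F=Y$. Multiplying both metrics by a constant on a component of $V$ only shifts $h$ by a constant there. So the constant in Lemma \ref{diff} is independent of $\Sigma$ and of the $r_k$. By \eqref{unimom} and Proposition \ref{smooth},
\[
\Big|\Big\langle\prod_kT(f_k)\V\Big\rangle\Big|\le C\langle\V\rangle_{\hg}.
\]
By \eqref{ward}, the kernel is holomorphic on $\prod_k\Omega_k$. Hence the left side is the modulus of its value at the centres, in our charts. Passing to the hyperbolic norm multiplies it by at most $C\prod_kr_k^{-2}$.
\end{proof}

\subsection{The hyperbolic plane}
\begin{proof}[Proof of Corollary \ref{plane}]
(1) Isometries permute the exhaustions, which gives the invariance. For the same reason $\langle T_{zz}\rangle_{\hg}$ is an invariant quadratic differential, so it vanishes.

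Let $f$ be supported away from the $x_j$. Let $\Psi_\eps$ be the principal solution of the Beltrami equation whose coefficient is $\eps f$ in $\HH$ and its reflection in the lower half-plane. Then $\Psi_\eps$ preserves $\HH$, and
\[
\partial_\eps|_0\Psi_\eps(x)=v(x),\qquad\partial_\eps|_0\overline{\Psi_\eps(x)}=v(\bar x),\qquad v(x)=\frac1\pi\int\frac{f(z)}{x-z}\,d^2z .
\]
The metrics $g_{\eps f}$ and $\Psi_\eps^*\hg$ are conformal, so Proposition \ref{unique} identifies their measures. By Lemma \ref{insert}, $\langle\V\rangle_g/\langle1\rangle_g=\nu_g(Y)$, and the local observable $Y$ transforms with the weights $\Delta_{\alpha_j}$. With $\mathcal C=P\langle\V\rangle_{\hg}$ we obtain
\[
P\,\frac{\langle\V\rangle_{g_{\eps f}}}{\langle1\rangle_{g_{\eps f}}}=\prod_j|\Psi_\eps'(x_j)|^{2\Delta_{\alpha_j}}\;\mathcal C\big(\Psi_\eps(x_1),\dots,\Psi_\eps(x_N)\big).
\]
Applying $-\pi\partial_\eps|_0$ gives the identity.

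(2) Fix $g$ and $J$ on $\HH$. For large $l$, the cutoff $\chi$ of Lemma \ref{barrier} can be taken to be the same on every $\Sigma_l$. The constant of Lemma \ref{potential} does not depend on the ambient surface. So Corollary \ref{upper2} and Proposition \ref{lower} hold on $\Sigma_l$ with constants independent of $l$.

The proofs of Proposition \ref{unique}, Lemma \ref{insert} and Proposition \ref{smooth} use the approximating domains only through these bounds, Lemma \ref{compact}, the Markov property and \eqref{glue}. All of these hold on compact surfaces. Thus every subsequential local limit of the measures on $\Sigma_l$ equals $\nu_g$, and the proof of Proposition \ref{smooth} applies with $\Sigma_l$ in place of $U$.
\end{proof}

\appendix
\section{The FKG inequality}\label{s:fkg}

We prove Lemma \ref{ineq}(d). In the plane one uses a lattice approximation \cite{GRS}. On a surface it is simpler to make the field constant on many small discs.

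Let $\partial U\neq\emptyset$. By approximation we may assume that $\lambda$ and the test functions are continuous and supported in a compact subset of $U$. We may also assume that the two increasing functions are bounded and continuous. Partition a neighbourhood of the supports into cells $C_i$ of diameter $O(\delta)$, with $\delta$-separated centres $z_i$. Fix $s>0$ with $(1+s)\gamma^2<4$. Let $B_i$ be a coordinate disc about $z_i$ of radius comparable to $\delta^{1+s}$, and let $\rho_i$ be the uniform probability measure on $\partial B_i$.

Let $e_i$ be the harmonic measure of $\partial B_i$ in $U\setminus\bigcup_j\overline B_j$, extended by constants to the discs. Project $X_U$ on the span of the $e_i$, in the Dirichlet inner product, and write the projection as $\sum_i\eta_ie_i$. The precision matrix of $(\eta_i)$ is $\frac1{2\pi}\int\langle de_i,de_j\rangle$. Its off-diagonal entries are non-positive, by Green's formula. So the density of $(\eta_i)$, multiplied by any product of functions of single coordinates, satisfies the FKG lattice condition. Increasing functions of $(\eta_i)$ are therefore positively correlated under such a weight \cite{FKG,GRS}.

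The variance of $\eta_i-X_U(\rho_i)$ is proportional to the squared Dirichlet distance from $G_U\rho_i$ to the span of the $e_j$. Since $G_U\rho_i$ is harmonic outside the discs, this is also its distance to the space of all functions in $H^1_0(U)$ that are constant on each disc. For $j\ne i$, making $G_U\rho_i$ constant on $B_j$ by a cutoff in $2B_j$ costs energy $O(\delta^{2+2s}/d(z_i,z_j)^2)$. On $B_i$ only the regular part of the Green function has to be modified, at cost $O(\delta^{2+2s})$. The total is $O(\delta^{2s}\log\frac1\delta)$. There are $O(\delta^{-2})$ cells, so
\[
\max_i|\eta_i-X_U(\rho_i)|\to0\qquad\text{in probability}.
\]

The field equal to $X_U(\rho_i)$ on $C_i$ has covariance at most $-(1+s)\log\max(d_g,\delta)+C$, so (G1) applies to it. Consequently each $M(f)$ with $f\ge0$ is a limit in probability of sums $\sum_ic_ie^{\gamma\eta_i}$ with deterministic $c_i\ge0$. Likewise, $\varphi(f)$ is a limit of increasing affine functions of $(\eta_i)$. The approximate weight $\exp(-\sum_ic_ie^{\gamma\eta_i})$ is a product of functions of single coordinates and is bounded by one. So the inequality passes to the limit.

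On a compact surface the span of the $e_i$ contains the constants, and the off-diagonal entries have the same sign. The curvature and source terms give a weight that is exponential-linear in $(\eta_i)$, which is again a product. After integration of the constant mode, the weight becomes a negative power of the mass times the exponential of a Gaussian variable of bounded variance. The covariances of $(\eta_i)$ and of the circle averages differ by $o(1)$, so the negative moments in (G1) make this weight uniformly integrable. The same argument then applies.

\begin{thebibliography}{BGKRX}

\bibitem[Ahl]{Ahl} L.~V. Ahlfors, An extension of Schwarz's lemma, \emph{Trans. Amer. Math. Soc.} 43 (1938).

\bibitem[AH]{AH} S. Albeverio and R. H{\o}egh-Krohn, The Wightman axioms and the mass gap for strong interactions of exponential type in two-dimensional space-time, \emph{J. Funct. Anal.} 16 (1974).

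\bibitem[BGKR]{BGKR} G. Baverez, C. Guillarmou, A. Kupiainen and R. Rhodes, Semigroup of annuli in Liouville CFT, arXiv:2403.10914.

\bibitem[BGKRX]{BGKRX} G. Baverez, C. Guillarmou, A. Kupiainen, R. Rhodes and Y. Xie, Virasoro conformal blocks and modular functor from Liouville CFT, arXiv:2610.03540.

\bibitem[BPZ]{BPZ} A.~A. Belavin, A.~M. Polyakov and A.~B. Zamolodchikov, Infinite conformal symmetry in two-dimensional quantum field theory, \emph{Nucl. Phys. B} 241 (1984).

\bibitem[BSS]{BSS} N. Berestycki, S. Sheffield and X. Sun, Equivalence of Liouville measure and Gaussian free field, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 59 (2023).

\bibitem[BL]{BL} H.~J. Brascamp and E.~H. Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, \emph{J. Funct. Anal.} 22 (1976).

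\bibitem[BFK]{BFK} D. Burghelea, L. Friedlander and T. Kappeler, Meyer--Vietoris type formula for determinants of elliptic differential operators, \emph{J. Funct. Anal.} 107 (1992).

\bibitem[Bus]{Bus} P. Buser, \emph{Geometry and Spectra of Compact Riemann Surfaces}, Birkh\"auser, 1992.

\bibitem[DKRV1]{DKRV} F. David, A. Kupiainen, R. Rhodes and V. Vargas, Liouville quantum gravity on the Riemann sphere, \emph{Comm. Math. Phys.} 342 (2016).

\bibitem[DKRV2]{DKRV2} F. David, A. Kupiainen, R. Rhodes and V. Vargas, Renormalizability of Liouville quantum field theory at the Seiberg bound, \emph{Electron. J. Probab.} 22 (2017).

\bibitem[FKG]{FKG} C.~M. Fortuin, P.~W. Kasteleyn and J. Ginibre, Correlation inequalities on some partially ordered sets, \emph{Comm. Math. Phys.} 22 (1971).

\bibitem[GT]{GT} H. Gottschalk and H. Thaler, A triviality result in the AdS/CFT correspondence for Euclidean quantum fields with exponential interaction, \emph{Comm. Math. Phys.} 324 (2013).

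\bibitem[GRS]{GRS} F. Guerra, L. Rosen and B. Simon, The $P(\phi)_2$ Euclidean quantum field theory as classical statistical mechanics, \emph{Ann. of Math.} 101 (1975).

\bibitem[GKRV]{GKRV} C. Guillarmou, A. Kupiainen, R. Rhodes and V. Vargas, Segal's axioms and bootstrap for Liouville theory, arXiv:2112.14859.

\bibitem[GRV]{GRV} C. Guillarmou, R. Rhodes and V. Vargas, Polyakov's formulation of $2d$ bosonic string theory, \emph{Publ. Math. IH\'ES} 130 (2019).

\bibitem[GRW]{GRW} C. Guillarmou, R. Rhodes and B. Wu, Conformal bootstrap for surfaces with boundary in Liouville CFT. Part II: spectral resolution and bootstrap, arXiv:2610.03539.

\bibitem[Kah]{Kah} J.-P. Kahane, Sur le chaos multiplicatif, \emph{Ann. Sci. Math. Qu\'ebec} 9 (1985).

\bibitem[KO]{KO} A. Kupiainen and J. Oikarinen, Stress-Energy in Liouville Conformal Field Theory, arXiv:1911.05359.

\bibitem[Oik]{Oik} J. Oikarinen, Stress-Energy in Liouville Conformal Field Theory on Compact Riemann Surfaces, arXiv:2108.06767.

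\bibitem[Oss]{Oss} R. Osserman, On the inequality $\Delta u\ge f(u)$, \emph{Pacific J. Math.} 7 (1957).

\bibitem[Pol]{Pol} A.~M. Polyakov, Quantum gravity in two dimensions, \emph{Mod. Phys. Lett. A} 2 (1987).

\bibitem[Sha]{Sha} A. Shamov, On Gaussian multiplicative chaos, \emph{J. Funct. Anal.} 270 (2016).

\bibitem[WX]{WX} B. Wu and S. Xu, Ward identities: a geometric point of view and applications, arXiv:2608.11550.

\bibitem[Yau]{Yau} S.-T. Yau, A general Schwarz lemma for K\"ahler manifolds, \emph{Amer. J. Math.} 100 (1978).

\bibitem[ZZ]{ZZ} A. Zamolodchikov and Al. Zamolodchikov, Liouville field theory on a pseudosphere, arXiv:hep-th/0101152.

\bibitem[Zeg]{Zeg} B. Zegarli\'nski, Uniqueness and the global Markov property for Euclidean fields: the case of general exponential interaction, \emph{Comm. Math. Phys.} 96 (1984).

\end{thebibliography}

\end{document}
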